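# A one-step proof of the non-smooth Palais principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Squassina proved two versions of Palais' principle of symmetric criticality for extended-real-valued functionals. We prove both at full strength, directly from the definitions. The first follows from a single construction: take small steps along finitely many conjugates of one deformation, then project the endpoint onto the fixed space. The second follows from an averaging identity. No theorem of non-smooth analysis is used.

## 1. Known results and what is new

The principle of symmetric criticality says that a critical point of an invariant functional restricted to the fixed space is critical in the whole space. It is known for the following classes:

- $C^1$ functionals (Palais [P]);
- locally Lipschitz functionals (Krawcewicz and Marzantowicz [KM]);
- sums of a convex lower semicontinuous functional and a $C^1$ one (Kobayashi and Ôtani [KO]), with a simpler proof for compact groups by Byeon, Ikoma, Malchiodi and Mari [BIMM, Appendix A];
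- sums of a convex lower semicontinuous functional and a locally Lipschitz one (Kristály, Varga and Varga [KVV]).

The main result of Squassina [S], in its two forms [S, Theorems 3.2 and 4.1], requires no such decomposition. It uses the generalized derivative $f^\circ$ and the subdifferential of Campa and Degiovanni [CD]. I know of no other proof in this generality.

The proof of [S, Theorem 3.2] has four parts:

1. $f^\circ(u;\cdot)$ is convex and lower semicontinuous. This is imported from [CD, Corollary 4.6].
2. It is invariant [S, Proposition 3.3].
3. Hence its nonempty sublevel sets meet the fixed space [S, Proposition 3.4].
4. In fixed directions it dominates the derivative of the restriction [S, Proposition 3.5].

**What is new.** We reduce the technical hypothesis of that theorem to a one-variable inequality, and we replace all four parts, including the imported one, by a single recursion. Convexity and semicontinuity of $f^\circ$ are neither quoted nor proved. They can be avoided because all conjugates of one deformation have the same domain and the same rate of descent.

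The ingredients have precedents. Averaging is Palais' idea, and projecting a deformation is Squassina's. Concatenating small steps is the device behind the convexity of Clarke's tangent cone [R].

Sections 2 and 3 contain the complete statements and proofs. The rest is supplementary: Section 4 shows that the hypothesis is sharp, and the appendix discusses the PDE application in [S].

## 2. Statements

Let a compact group $G$ act linearly and continuously on a real Banach space $X$. Nothing below changes under an equivalent norm, so we pass to $\sup_g\|gx\|$ and assume that the action is isometric. Let $F$ be the fixed space. The Haar average
$$Av=\int_G gv\,dg$$
is a linear projection onto $F$ with $\|A\|\le1$. We use only one further fact:
$$Av\ \text{ is a limit of finite means }\ \frac1n\sum_{i=0}^{n-1}g_iv,\qquad g_i\in G. \tag{1}$$
To see this, approximate the integral by a Riemann sum, make the weights rational with sum one, and repeat group elements as needed.

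Throughout, $f:X\to[-\infty,+\infty]$ is $G$-invariant, $u\in F$, and $f(u)\in\mathbb R$.

We recall the definitions from [CD, S]. Put
$$U_\delta=\{(x,\mu)\in X\times\mathbb R:\ f(x)\le\mu,\ \ \|x-u\|^2+|\mu-f(u)|^2<\delta^2\}.$$
Let $f^\circ_\varepsilon(u;v)$ be the infimum of the real $r$ for which there are $\delta>0$ and a continuous map $\mathcal V:U_\delta\times(0,\delta]\to B_\varepsilon(v)$ with
$$f\big(x+t\,\mathcal V(x,\mu,t)\big)\le\mu+rt. \tag{2}$$
Set
$$f^\circ(u;v)=\sup_{\varepsilon>0}f^\circ_\varepsilon(u;v)=\lim_{\varepsilon\downarrow0}f^\circ_\varepsilon(u;v),\qquad \partial f(u)=\{\alpha\in X^*:\alpha\le f^\circ(u;\cdot)\}.$$
The point $u$ is *critical* if $0\in\partial f(u)$. The same definitions apply to $f|_F$ on the space $F$.

**Theorem 1.** *Suppose that, for some $C\ge0$,*
$$f(Ax)\le f(x)+C\|x-Ax\|\qquad\text{for all $x$ near $u$.} \tag{H}$$
*Then*
$$(f|_F)^\circ(u;Av)\le f^\circ(u;v)\qquad\text{for all }v\in X. \tag{3}$$
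*Hence $\beta\in\partial(f|_F)(u)$ implies $\beta\circ A\in\partial f(u)$. In particular, if $u$ is critical for $f|_F$, then it is critical for $f$.*

**This contains [S, Theorem 3.2].** The hypothesis there, [S, (3.1)], gives for each $v\in F$ constants $\rho,C>0$ such that
$$\frac{f(\zeta+t(z-Az))-f(\zeta)}{t}\ge-C\|z-Az\|$$
whenever $\zeta\in B_\rho(u)\cap F$, $z\in B_\rho(v)$, $0<t\le\rho$ and $f(\zeta-tAz)\le f(u)+\rho$. Take $v=0$ and, for $\|x-u\|<\min(\rho,\rho^2)$, choose
$$t=\rho,\qquad z=(x-u)/\rho,\qquad \zeta=Ax.$$
Then $\zeta-tAz=u$, so the side condition holds. Since $t(z-Az)=x-Ax$, the inequality is (H).

**Theorem 2** ([S, Theorem 4.1]). *Let $V_u\subset X$ be a dense subspace on which the directional derivative $v\mapsto f'(u)v$ exists and is linear. Suppose that:*

- *$V_u$ is a union of closed, convex, $G$-invariant sets, on each of which $f'(u)$ is continuous;*
- *$(f|_F)^\circ(u;v)\le f'(u)v$ for all $v\in V_u\cap F$.*

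*If $u$ is critical for $f|_F$, then $f'(u)=0$ on $V_u$. If moreover $f^\circ(u;v)\le f'(u)v$ on $V_u$, then $\partial f(u)\subset\{0\}$.*

In [S], the linearity of $f'(u)$ is implicit in the notation and is invoked in the proof.

## 3. Proofs

**Proof of Theorem 1.** We may assume $f^\circ(u;v)<+\infty$. Fix a real $r>f^\circ(u;v)$ and $\varepsilon>0$. Take $\delta$ and $\mathcal V$ as in (2), with $\delta$ so small that (H) holds on $B_\delta(u)$. By (1), choose $g_0,\dots,g_{n-1}\in G$ with $\|\frac1n\sum g_iv-Av\|<\varepsilon$. Put
$$\eta=\frac{\delta}{1+\|v\|+\varepsilon+|r|}.$$

Given $(x,\mu)\in U_\eta$ with $x\in F$, and $0<t\le\eta$, start at $(x_0,\mu_0)=(x,\mu)$ and take $n$ steps:
$$x_{i+1}=x_i+\frac tn\,g_i\,\mathcal V\Big(g_i^{-1}x_i,\ \mu_i,\ \frac tn\Big),\qquad \mu_{i+1}=\mu_i+\frac tn\,r.$$

These points stay in $U_\delta$, by induction. Indeed, if $(x_i,\mu_i)\in U_\delta$, then also $(g_i^{-1}x_i,\mu_i)\in U_\delta$, so the next step is defined. By invariance and (2),
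$$f(x_{i+1})=f(g_i^{-1}x_{i+1})\le\mu_{i+1}.$$
The distance from $(x_{i+1},\mu_{i+1})$ to $(u,f(u))$ is less than $\eta+t(\|v\|+\varepsilon+|r|)\le\delta$.

Write $x_n=x+tw$. Then $w$ depends continuously on $(x,\mu,t)$. It is a mean of $n$ vectors, the $i$-th of which lies in $B_\varepsilon(g_iv)$. Therefore $\|w-Av\|<2\varepsilon$, which gives
$$\|Aw-Av\|<2\varepsilon,\qquad \|w-Aw\|<4\varepsilon.$$
Since $Ax=x$, hypothesis (H) at $x_n$ yields
$$f(x+tAw)=f(Ax_n)\le f(x_n)+Ct\|w-Aw\|\le\mu+(r+4C\varepsilon)t.$$

So $Aw$ is a continuous map into $F\cap B_{2\varepsilon}(Av)$ that satisfies (2) for $f|_F$, with rate $r+4C\varepsilon$. That is,
$$(f|_F)^\circ_{2\varepsilon}(u;Av)\le r+4C\varepsilon.$$
Letting $\varepsilon\downarrow0$ and then $r\downarrow f^\circ(u;v)$ proves (3). The other assertions follow from the definition of $\partial$. ∎

**Proof of Theorem 2.** Let $v\in V_u$ lie in one of the given sets $K$. The means in (1) lie in $K$, and hence so does $Av$. Since $f(u+tgv)=f(u+tv)$, the linear map $f'(u)$ takes the value $f'(u)v$ on each mean. By continuity on $K$,
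$$f'(u)v=f'(u)Av. \tag{4}$$
Thus $f'(u)v\ge(f|_F)^\circ(u;Av)\ge0$. Applying this to $\pm v$ gives $f'(u)=0$ on $V_u$. Under the last assumption, every $\alpha\in\partial f(u)$ is nonpositive on the dense subspace $V_u$, so $\alpha=0$. ∎

## 4. Sharpness of (H)

In (H), the term $\|x-Ax\|$ cannot be replaced by $\|x-Ax\|^\theta$ for any $0<\theta<1$, even when $f$ is continuous.

Take $X=\ell^2$, $G=\{\pm1\}$ and $f(x)=-\|x\|^\theta$. Then $F=\{0\}$, the origin is critical for $f|_F$, and $f(Ax)=f(x)+\|x-Ax\|^\theta$.

The unit sphere of $\ell^2$ is a retract of the unit ball [D]. So there is a continuous map $\nu$ from $X$ to the sphere with $\nu(x)=x/\|x\|$ for $\|x\|\ge1$. Put $\mathcal V=3\varepsilon\,\nu(x/(\varepsilon t))$. Treating the cases $\|x\|\ge\varepsilon t$ and $\|x\|<\varepsilon t$ separately, we get
$$\|x+t\mathcal V\|\ge\|x\|+\varepsilon t.$$
The derivative of $s^\theta$ tends to infinity as $s\downarrow0$, so $f(x+t\mathcal V)\le f(x)-t$ for small $x$ and $t$. Hence $f^\circ_{4\varepsilon}(0;0)\le-1$ for every $\varepsilon>0$, and $\partial f(0)=\varnothing$.

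## Appendix. The quasilinear application

In [S, Theorem 6.4], the principle is applied to
$$-\operatorname{div}\Big(j_t(u,|Du|)\frac{Du}{|Du|}\Big)+j_s(u,|Du|)+|u|^{p-2}u=|u|^{q-2}u,\qquad u\in W^{1,p}_0(\Omega). \tag{5}$$
Here $1<p<N$ and $p<q<p^*$. The domain $\Omega$ is invariant under, and compatible with, a group $G\subset O(N)$, which may be taken closed. We use compatibility only through its known consequence: the invariant functions of $W_0^{1,p}(\Omega)$ embed compactly in $L^q$ [KO, Proposition 4.2].

The $C^1$ integrand $j(s,t)$ is strictly convex and increasing in $t$. It satisfies
$$\alpha_0t^p\le j\le\alpha(|s|)t^p,\qquad |j_s|+tj_t\le\beta(|s|)t^p,$$
$$sj_s\ge0\ \text{ for }|s|\ge R,\qquad qj-sj_s-(1+\delta)tj_t\ge0\ \text{ for }|s|\ge R'.$$
Here $\alpha_0,\delta,R>0$, the functions $\alpha,\beta$ are continuous and increasing, and $\alpha(s)=o(s^{q-p})$ at infinity.

In the following cases, identity (4) makes non-smooth critical point theory unnecessary.

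**Proposition 3.** *Suppose that (a) $\Omega=\mathbb R^N$, or (b) $R'=0$, or (c) $|\Omega|<\infty$. Then (5) has a nonzero, nonnegative, invariant distributional solution.*

Case (a) contains [S, Corollary 6.5]. Theorem 6.4 of [S] is stated without (a)–(c), and I do not prove it in that generality. The example after the proof shows that its boundedness step can fail there.

The choice of space follows Candela, Palmieri and Salvatore (see [CS]). The scaling variable is Jeanjean's [J], and the exponential test functions follow [BBM, S].

**Proof.** Let $T_k$ be truncation at $\pm k$, and let $a(s,\xi)=j_t(s,|\xi|)\xi/|\xi|$, with $a(s,0)=0$. For a sequence $u_n$, write
$$a_n=a(u_n,Du_n),\qquad b_n=j_s(u_n,|Du_n|),\qquad E_n=a_n\cdot Du_n.$$
By convexity, $E_n\ge j(u_n,|Du_n|)\ge\alpha_0|Du_n|^p$. Hence $|b_n|\le\Lambda_kE_n$ where $|u_n|\le k$, for some constant $\Lambda_k>0$.

*Step 1: an almost critical sequence.* The functional
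$$I(u)=\int j(u,|Du|)+\frac{|u|^p}p-\frac{(u^+)^q}q$$
is $C^1$ on $Y=W^{1,p}_0\cap L^\infty$. It has a positive lower bound on a small $W^{1,p}$-sphere, and $I(\tau v)\to-\infty$ as $\tau\to\infty$ for nonzero $v\ge0$ in $Y$.

We use the smooth mountain pass theorem [Gh, Theorem 3.2]. It concerns a $C^1$ function on a complete connected Finsler manifold whose minimax level $c$, over paths joining two points, exceeds its values at those points. It gives a sequence whose values tend to $c$ and whose differentials tend to zero.

Apply it to the invariant subspace $Y_G$, with Cerami's norm $\|v\|_Y/(1+\|u\|_Y)$ at $u$. We obtain $u_n\in Y_G$ with
$$I(u_n)\to c>0,\qquad (1+\|u_n\|_Y)\,\|I'(u_n)\|_{Y^*}\to0. \tag{6}$$
We may write $Y^*$ instead of $Y_G^*$ because $\|Av\|_Y\le\|v\|_Y$ and (4) applies to the sets $\{v\in W_0^{1,p}:|v|\le k\}$.

In case (a), put $u_\theta(x)=u(e^{-\theta}x)$ and apply the theorem instead to $(\theta,u)\mapsto I(u_\theta)$ on $\mathbb R\times Y_G$. Use the complete Finsler norm $|\tau|+\|v_\theta\|_Y/(1+\|u_\theta\|_Y)$ on tangent vectors $(\tau,v)$. A change of variables shows that this function is $C^1$, with $\theta$-derivative
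$$NI(u_\theta)-\int a(u_\theta,Du_\theta)\cdot Du_\theta.$$
The dilated sequence therefore satisfies (6) and also $\int E_n\to Nc$.

*Step 2: bounds.* Let $\psi(s)=se^{\Lambda_R\min(|s|,R)}$, so that $\psi'(u_n)E_n+\psi(u_n)b_n\ge E_n$. Let $T$ be the identity, $\min(\cdot,0)$, or $T_k$ with $k\ge R$. Testing (6) with $\psi(Tu_n)$ gives
$$\int_{\{Tu_n=u_n\}}(E_n+|u_n|^p)\le C\int(u_n^+)^{q-1}Tu_n+o(1). \tag{7}$$

We claim that $\int (E_n+|u_n|^p)$ is bounded. In case (a), this follows from $\int E_n\to Nc$, Sobolev's inequality, the bound on $I(u_n)$, and $|s|^q/q\le|s|^p/(2p)+C|s|^{p^*}$.

Otherwise, choose $\kappa\in(p,q)$ with $q-\kappa\le\delta/2$. The bound on $\kappa I(u_n)-I'(u_n)u_n$ gives
$$\frac\delta2\int E_n+\Big(\frac\kappa p-1\Big)\|u_n\|_p^p+\Big(1-\frac\kappa q\Big)\|u_n^+\|_q^q\le C+C\int_{\{|u_n|<R'\}}E_n.$$
The last integral vanishes in case (b). In case (c), it is at most $C\|u_n^+\|_q^{q-1}+o(1)$, by (7) and Hölder's inequality. This proves the claim. Then $I'(u_n)u_n\to0$ and the sign condition bound $b_n$ in $L^1$.

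Along a subsequence, $u_n\to u$ weakly in $W_0^{1,p}$, strongly in $L^q$, and almost everywhere. By (7) with $T=\min(\cdot,0)$, we have $u\ge0$. If $u=0$, then (7) with $T$ the identity gives $I(u_n)\to0$, which contradicts (6).

*Step 3: the truncations converge strongly.* Fix $m>k\ge R$, and put $y_n=T_ku_n$, $y=T_ku$ and $z_n=y_n-y$. Let
$$\varphi(z)=\operatorname{sgn}(z)\,\frac{e^{\Lambda_k|z|}-1}{\Lambda_k},\qquad H_m(s)=\min\{1,(2-|s|/m)^+\}.$$
Then $\varphi'-\Lambda_k|\varphi|=1$, and $u_nz_n\ge0$ where $|u_n|\ge\min(k,|u|)$. Test (6) with $\varphi(z_n)H_m(u_n)$. The terms behave as follows.

- The term containing $H_m'$ is at most $C/m$ in absolute value, with $C$ independent of $m$ and $n$.
- The term containing $(u_n^+)^{q-1}$ tends to zero. The negative part of the term containing $|u_n|^{p-2}u_n$ is dominated by $C|u|^p$ and also tends to zero.
- On $\{|u_n|>k\}$, we have $b_n\varphi(z_n)\ge0$. The remaining gradient term tends to zero, since $a_nH_m(u_n)$ is bounded in $L^{p'}$ and $1_{\{|u_n|>k\}}Dy\to0$ in $L^p$.
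- On $\{|u_n|\le k\}$,
$$\varphi'(z_n)\,a_n\cdot Dz_n+b_n\varphi(z_n)\ge a_n\cdot Dz_n-\Lambda_k|\varphi(z_n)|\,a_n\cdot Dy,$$
and the integral of the last term tends to zero.

Letting $n\to\infty$ and then $m\to\infty$, we obtain
$$\limsup_n\int a(y_n,Dy_n)\cdot(Dy_n-Dy)\le0. \tag{8}$$
Since $a(y_n,Dy)$ converges in $L^{p'}$, the nonnegative functions $(a(y_n,Dy_n)-a(y_n,Dy))\cdot Dz_n$ tend to zero in $L^1$. Coercivity and strict monotonicity then give $Dy_n\to Dy$ almost everywhere along a subsequence. Hence $a(y_n,Dy_n)\rightharpoonup a(y,Dy)$ in $L^{p'}$.

By (8) and Scheffé's lemma, $a(y_n,Dy_n)\cdot Dy_n$ converges in $L^1$. It dominates $\alpha_0|Dy_n|^p$, so $Dy_n\to Dy$ in $L^p$. We take a diagonal subsequence over integers $k$.

*Step 4: the equation.* By Fatou's lemma, $b=j_s(u,|Du|)$ and $E=a(u,Du)\cdot Du$ are integrable. By convexity,
$$|a(u,Du)|\le E+j(u,2)\le E+C(1+u^q),$$
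which is locally integrable. For $v\in C_c^\infty(\Omega)$, test (6) with $vH_m(u_n)$. Step 3 gives
$$\Big|\int H_m(u)\big[a(u,Du)\cdot Dv+(b+u^{p-1}-u^{q-1})v\big]\Big|\le\frac Cm.$$
Letting $m\to\infty$ proves (5). ∎

**Example.** Without (a)–(c), an invariant sequence with $I(u_n)=0$ and $I'(u_n)\to0$ in $W^{-1,p'}$ can be unbounded.

Take $N=3$, $p=2$, $q=4$, $G=O(2)$ and $j=h(s)^2t^2/2$. Let $h\ge1$ be smooth, even, and equal to $1$ unless $2<|s|<3$. The hypotheses on $j$ hold with $R=R'=3$ and $\delta=1$.

Let $Q(n,\rho)$ be the solid torus about the $x_3$-axis, centred at the origin, with core radius $n$ and tube radius $\rho$. The energy density of the constant $2$ is $-2$. So for a large fixed $L$ and all $n>L$, the function $2\min\{1,\operatorname{dist}(x,\partial Q(n,L))\}$ on $Q(n,L)$ has negative energy, whatever $h$ is. Now choose $h$ with $\int_0^3h>12L^2$.

Let $K_\rho$ be the set of invariant $u\in H_0^1(Q(n,\rho))$ with $|u|\le3$, and let $\rho_n=\inf\{\rho:\inf_{K_\rho}I<0\}\le L$. By Sobolev's inequality, every nonzero $u$ with $I(u)\le0$ has $\|u\|_4\ge c_0>0$. Hence $\rho_n>0$, and weak lower semicontinuity gives a nonzero $u_n\ge0$ in $K_{\rho_n}$ with $I(u_n)\le0$. By density of compactly supported functions, $I\ge0$ on $K_{\rho_n}$. So $u_n$ is a minimizer and $I(u_n)=0$.

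For $w=\int_0^{u_n}h$, downward variations give $-\Delta w\le(u_n^3-u_n)/h(u_n)\le24$. Therefore $w\le12(L^2-x_3^2)<\int_0^3h$. The constraint is thus inactive, and $u_n$ is a classical solution in $Q_n=Q(n,\rho_n)$.

Take a subsequence of tori with disjoint closures, and join consecutive ones by thin invariant necks. This gives a smooth domain $\Omega$ inside a horizontal slab, which is therefore compatible with $G$. After extending $u_n$ by zero,
$$I'(u_n)v=\int_{\Omega\cap\partial Q_n}v\,\partial_\nu u_n.$$
By the trace inequality on $Q_n$, this functional has norm at most $1/n$ if the necks are thin enough. The $u_n$ have disjoint supports and $\|u_n\|_4\ge c_0$, so the compact embedding forces $\|u_n\|_{H^1}\to\infty$.

This example concerns only the boundedness step. It does not disprove the existence statement of [S, Theorem 6.4], and it has no bearing on Theorems 1 and 2.

## References

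- [BBM] A. Bensoussan, L. Boccardo, F. Murat, On a non linear partial differential equation having natural growth terms and unbounded solution, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 5 (1988).
- [BIMM] J. Byeon, N. Ikoma, A. Malchiodi, L. Mari, Compactness via monotonicity in nonsmooth critical point theory, with application to Born–Infeld type equations, arXiv:2406.14853.
- [CD] I. Campa, M. Degiovanni, Subdifferential calculus and nonsmooth critical point theory, *SIAM J. Optim.* 10 (2000), 1020–1048.
- [CS] A. M. Candela, A. Salvatore, Existence of radial bounded solutions for some quasilinear elliptic equations in $\mathbb R^N$, arXiv:1911.03908.
- [D] J. Dugundji, An extension of Tietze's theorem, *Pacific J. Math.* 1 (1951).
- [Gh] N. Ghoussoub, *Duality and Perturbation Methods in Critical Point Theory*, Cambridge University Press, 1993.
- [J] L. Jeanjean, Existence of solutions with prescribed norm for semilinear elliptic equations, *Nonlinear Anal.* 28 (1997).
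- [KM] W. Krawcewicz, W. Marzantowicz, Some remarks on the Lusternik–Schnirelman method for non-differentiable functionals invariant with respect to a finite group action, *Rocky Mountain J. Math.* 20 (1990).
- [KO] J. Kobayashi, M. Ôtani, The principle of symmetric criticality for non-differentiable mappings, *J. Funct. Anal.* 214 (2004).
- [KVV] A. Kristály, C. Varga, V. Varga, A nonsmooth principle of symmetric criticality and variational–hemivariational inequalities, *J. Math. Anal. Appl.* 325 (2007).
- [P] R. S. Palais, The principle of symmetric criticality, *Comm. Math. Phys.* 69 (1979), 19–30.
- [R] R. T. Rockafellar, Clarke's tangent cones and the boundaries of closed sets in $\mathbb R^n$, *Nonlinear Anal.* 3 (1979).
- [S] M. Squassina, On the Palais principle for non-smooth functionals, arXiv:1007.3593. Numbering refers to the arXiv version.
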